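# Rojas's multiplicity formula from a single inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group $G$ act on a compact Riemann surface $S$. We give an elementary proof of the formula for the multiplicities of the irreducible representations of $G$ in $H_1(S,\mathbb C)$. Counting unknowns and linear equations shows that each multiplicity is at least the predicted value. The Riemann–Hurwitz formula then forces equality. We deduce Rojas's theorems on the factors of the Jacobian and on the geometric signature.

## 1. The theorem and its known proofs

Let a finite group $G$ act faithfully and holomorphically on a compact connected Riemann surface $S$ of genus $g\ge 0$. Let $Y=S/G$ have genus $\gamma$, and let $q_1,\dots,q_t$ ($t\geq 0$) be the branch values of $\pi:S\to Y$. Let $G_k$ be the stabilizer of a point above $q_k$. It is cyclic of some order $m_k\ge2$. The *geometric signature* of the action consists of $\gamma$ and the list of conjugacy classes of $G_1,\dots,G_t$, up to reordering.

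Representations are finite-dimensional, and $U^H$ denotes the subspace of $U$ fixed by $H$. The main theorem of Rojas [Ro, Theorem 5.10] is the following.

**Theorem 1.** *The multiplicity in $H_1(S,\mathbb C)$ of a nontrivial irreducible complex representation $U$ of $G$ is*
$$
n_U=(2\gamma-2)\dim U+\sum_{k=1}^t\bigl(\dim U-\dim U^{G_k}\bigr).
$$
*The multiplicity of the trivial representation is $2\gamma$.*

We prove this in Section 3. Section 4 derives the rational multiplicities and the dimensions of the factors of the Jacobian [Ro, Corollary 5.11, Theorem 5.12]. Section 5 proves the two correspondence theorems [Ro, Theorems 3.7, 5.15]. No result of [Ro] is used.

### Previous proofs

The formula already appears in Broughton [Br]. It also follows from the Chevalley–Weil formula [CW] and the Hodge decomposition. I know of four direct approaches, of which the second and third are the shortest.

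1. **Intermediate quotients.** Ksir [Ks], for groups with rational characters, and Rojas [Ro], in general, compute the genus of $S/H$ for every cyclic subgroup $H$. They show that the resulting linear system for the $n_U$ is invertible, and verify the solution by character orthogonality.

2. **Fixed points.** One computes the character of $H_1(S,\mathbb C)$ by Riemann–Hurwitz at the identity and by the Lefschetz fixed point theorem elsewhere. One then decomposes it using induced characters.

3. **Cells.** One lifts a cell structure of $Y$ to $S$ and identifies the three chain groups, $H_0$ and $H_2$ as $G$-modules. One then takes the Euler characteristic in the representation ring. For approaches 2 and 3 see [Br], [KS] and, in the unbranched case, [Pu]. A recent account of the equivariant cell complex is [BD].

4. **Group cohomology.** Weil [We] computes $\dim H^1(\Gamma,U)$ for the group $\Gamma$ of Section 2 by counting cocycles. This requires the exact rank of the equations imposed by the long relation. The inflation–restriction sequence then identifies this dimension with $n_U$.

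### What is new

The theorems are known, and the contribution is the proof of Theorem 1. Each approach above makes an exact equivariant computation. We show that none is needed, because the crude bound "solutions $\geq$ unknowns $-$ equations" suffices.

The parameter count is Weil's, and estimates of this kind for general presentations appear in Curran [Cu]. Forcing equality by a total dimension is also a familiar device, for instance in checking that a list of differentials on a cyclic cover is a basis. I have not found the two combined to prove Theorem 1.

The combination removes both substantial steps of approach 4, namely the rank computation and the surjectivity of restriction. Unlike approaches 1–3, it uses no intermediate quotients, no fixed point theorem, no characters, no cell structure on $S$, no chain complex and no $H_2$. Its topological inputs are the usual presentation attached to the action and the ordinary Riemann–Hurwitz formula, used once.

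The cellular proof is also short, and it reproves Riemann–Hurwitz, which we assume. The gain over that proof lies in the tools required, not in the number of lines.

## 2. Three standard facts

**(A) Riemann–Hurwitz.**
$$2g=2+(2\gamma-2)|G|+\sum_{k=1}^t\Bigl(|G|-\frac{|G|}{m_k}\Bigr).$$

**(B) Maschke and Schur.** Every complex representation $M$ of $G$ is a direct sum of irreducible ones, in which $U$ occurs $\dim\operatorname{Hom}_G(M,U)$ times. In particular, $U$ occurs $\dim U$ times in $\mathbb C[G]$.

**(C) The presentation.** Put $w=\prod_{i=1}^{\gamma}[a_i,b_i]\prod_{k=1}^t c_k$ and
$$
\Gamma=\langle\, a_1,b_1,\dots,a_\gamma,b_\gamma,c_1,\dots,c_t \mid c_1^{m_1},\dots,c_t^{m_t},\,w\,\rangle .
$$
There is a surjection $\Gamma\to G$ with kernel $N\cong\pi_1(S)$ that sends $c_k$ to a generator of a conjugate of $G_k$. The action of $G$ on $H_1(S,\mathbb Z)=N^{\mathrm{ab}}$ is induced by conjugation in $\Gamma$.

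We recall why (C) holds in every genus. Removing the $q_k$ and their fibres gives a regular covering $S^\circ\to Y^\circ$ with group $G$. Here $\pi_1(Y^\circ)=\langle a_i,b_i,c_k\mid w\rangle$, where $c_k$ is a loop around $q_k$. Above $q_k$ the map $\pi$ is locally $z\mapsto z^{m_k}$. So the image of $c_k$ generates a stabilizer, and the loops around the punctures of $S^\circ$ are the conjugates in $\pi_1(Y^\circ)$ of the $c_k^{m_k}$.

Divide both fundamental groups by the subgroup these conjugates generate. Then $\pi_1(Y^\circ)$ becomes $\Gamma$, and $\pi_1(S^\circ)$ becomes $\pi_1(S)$ by van Kampen's theorem. Finally, for $x\in\pi_1(Y^\circ)$ and $y\in\pi_1(S^\circ)$, the lift of $xyx^{-1}$ consists of a path, the $x$-translate of the lift of $y$, and the same path reversed. This gives the assertion about the action.

We choose the $G_k$ to be generated by the images of the $c_k$, and we let $\Gamma$ act on representations through $G$. By (B) and (C), the multiplicity $n_U$ is the dimension of the vector space
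$$
E=\{\text{homomorphisms }\varphi:N\to U \ :\ \varphi(xyx^{-1})=x\varphi(y)\text{ for all }x\in\Gamma,\ y\in N\}.
$$

## 3. Proof of Theorem 1

For any complex representation $U$ of $G$, put
$$
f(U)=2\dim U^G+(2\gamma-2)\dim U+\sum_{k=1}^t\bigl(\dim U-\dim U^{G_k}\bigr).
$$
We must show that $n_U=f(U)$ for every irreducible $U$.

**Step 1: $n_U\ge f(U)$.** Let $d=\dim U$. Assign to each generator $s$ of $\Gamma$ an affine map $v\mapsto sv+u_s$ of $U$, where $u_{a_i},u_{b_i}\in U$ and $u_{c_k}\in(1-c_k)U$. The choices $u=(u_s)$ form a vector space of dimension
$$
p=2\gamma d+\sum_{k=1}^t\bigl(d-\dim U^{G_k}\bigr).
$$
Every word in the generators then gives an affine map whose translation part depends linearly on $u$.

The map assigned to $c_k$ has the form $v\mapsto z_k+c_k(v-z_k)$, so its $m_k$-th power is the identity. The word $w$ gives a translation, which is trivial exactly when $u$ satisfies $d$ linear equations. Hence the $u$ that define an action of $\Gamma$ form a subspace $Z$ with $\dim Z\ge p-d$.

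For $u\in Z$, each $y\in N$ acts as a translation, say by $\varphi_u(y)$. Composing translations adds their vectors, and conjugating a translation by an affine map applies the linear part to its vector. So $u\mapsto\varphi_u$ is a linear map $Z\to E$.

If $\varphi_u=0$, the affine action factors through the finite group $G$, so it fixes the centroid $z$ of an orbit. Then $u_s=(1-s)z$ for every $s$. The kernel of $Z\to E$ therefore has dimension at most $d$, and
$$
n_U=\dim E\ \ge\ p-2d .
$$
For nontrivial $U$, the right side is $f(U)$.

For trivial $U$, neither loss of $d$ occurs. The assigned maps are translations and $u_{c_k}=0$, so $w$ imposes no condition. Also $(1-s)z=0$, so the kernel is zero. Thus $n_U\ge p=2\gamma=f(U)$.

**Step 2: equality.** The function $f$ is additive on direct sums. We have $\dim\mathbb C[G]^H=[G:H]$ for every subgroup $H$, so (A) says exactly that $f(\mathbb C[G])=2g$. Summing over the irreducible $U$ and using (B),
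$$
2g=\sum_U n_U\dim U\ \ge\ \sum_U f(U)\dim U=f(\mathbb C[G])=2g .
$$
Hence every inequality in Step 1 is an equality. $\blacksquare$

## 4. The factors of the Jacobian

We first recall the objects in the statement. Let $W$ be an irreducible rational representation of $G$, and let $U$ be an irreducible constituent of $W\otimes\mathbb C$. Let $U$ have dimension $d$, character field $K$ and Schur index $\ell$. Then
$$
W\otimes\mathbb C\cong\bigoplus_{\sigma\in\operatorname{Gal}(K/\mathbb Q)}(U^\sigma)^{\oplus\ell},
$$
where the Galois conjugates $U^\sigma$ are pairwise non-isomorphic. Moreover, $U$ occurs in the complexification of no other irreducible rational representation [CuR, §70].

The group algebra decomposition [LR], [CaR] is an isogeny $JS\sim\prod_W B_W^{\,d/\ell}$ under which $H_1(B_W^{\,d/\ell},\mathbb Q)$ is the $W$-isotypical part of $H_1(S,\mathbb Q)$. Such a decomposition exists for any abelian variety with a $G$-action. As in [Ro], it serves here only to define $B_W$.

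**Corollary 2** ([Ro, Corollary 5.11, Theorem 5.12]). *If $W$ is nontrivial, its multiplicity in $H_1(S,\mathbb Q)$ is $n_U/\ell$, and*
$$
\dim B_W=\ell\,[K:\mathbb Q]\Bigl((\gamma-1)d+\frac12\sum_{k=1}^t\bigl(d-\dim U^{G_k}\bigr)\Bigr).
$$

*Proof.* Each copy of $W$ contributes $\ell$ copies of $U$, which gives the multiplicity. Computing the dimension of the $W$-isotypical part in two ways gives
$$
2\,\frac d\ell\,\dim B_W=\frac{n_U}{\ell}\dim_{\mathbb Q} W=n_U\,[K:\mathbb Q]\,d .
$$
Now insert the value of $n_U$ from Theorem 1. $\blacksquare$

## 5. Recovering the geometric signature

Following [Ro], the *geometric structure of the lattice of subgroups* records two things for every $H\le G$:

- the signature of $S\to S/H$, that is, the genus of $S/H$ and the stabilizer order at each branch value;
- the ramification indices of $S/H\to Y$ above each $q_k$.

It is taken up to renumbering the $q_k$.

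**Theorem 3** ([Ro, Theorems 3.7, 5.15]). *For a fixed group $G$, each of the following invariants of an action determines the other two:*

*(a) the geometric signature;*

*(b) the isomorphism class of the representation $H_1(S,\mathbb C)$;*

*(c) the geometric structure of the lattice of subgroups.*

*Proof.* For $1\ne x\in G$, let $F(x)$ be the number of fixed points of $x$ on $S$. These points lie in the fibres above the $q_k$, which are the $G$-sets $G/G_k$. So
$$F(x)=\sum_{k=1}^t\bigl|(G/G_k)^x\bigr|.$$

*The pair $(\gamma,F)$ determines (a).* This is Burnside's classical argument with marks. Suppose that two different lists of conjugacy classes give the same $F$. Cancel common entries until the lists have none in common. Among all remaining entries choose a subgroup $\langle x\rangle$ of largest order, say from the first list. Since $x$ fixes a point of $G/\langle x\rangle$, it also fixes a point of $G/L$ for some $L$ remaining in the second list. Thus $\langle x\rangle$ lies in a conjugate of $L$, and by maximality it equals that conjugate. So the lists still have a common entry, a contradiction.

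*(a) determines (b).* This is Theorem 1.

*(b) determines (a).* The trivial representation has multiplicity $2\gamma$, which gives $\gamma$. Since $\operatorname{Hom}_G(\mathbb C[G/H],U)\cong U^H$, Theorem 1 and (B) give
$$
H_1(S,\mathbb C)\oplus\mathbb C[G]^{\oplus2}\oplus\bigoplus_{k=1}^t\mathbb C[G/G_k]\ \cong\ \mathbb C^{2}\oplus\mathbb C[G]^{\oplus(2\gamma+t)} .
$$
Taking the trace of $x\neq1$ yields $F(x)=2-\operatorname{tr}\bigl(x\mid H_1(S,\mathbb C)\bigr)$.

*(a) determines (c).* The points of $S/H$ above $q_k$ correspond to the double cosets $HxG_k$. Above such a point, $S\to S/H$ has ramification index $e=|H\cap xG_kx^{-1}|$. Hence $S/H\to Y$ has index $m_k/e$ at that point. Neither map ramifies above any other point of $Y$. Riemann–Hurwitz for $S/H\to Y$ then gives the genus of $S/H$.

*(c) determines (a).* Taking $H=G$ gives $\gamma$. For $x\ne1$, the number $F(x)$ is the number of branch values of $S\to S/\langle x\rangle$ whose stabilizer order equals the order of $x$. $\blacksquare$
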